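# Sharp comparison of real and complex interpolation of operator $L_p$-spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $L_p(M)$ and $L_{p,q}(M)$ be the operator spaces obtained from $(L_\infty(M),L_1(M))$ by complex and real interpolation. Junge and Xu showed that for $p\ne2$ the identity $L_{p,p}\to L_p$ need not be a complete isomorphism. For every semifinite $(M,\tau)$ we show that the completely bounded distance between these spaces has order $(1+\log\nu)^{|1-2/p|}$, where $\nu$ is the largest number of orthogonal projections of comparable trace. The distance from $L_{p,p}(M)$ to the class of all subquotients of noncommutative $L_p$-spaces has the same order. We also find the order of the cb norms of the Lorentz inclusions and, for $\ell_\infty^n$ and $M_n$, the order of $d_{cb}(L_{p,q},L_p)$ for all $p,q$.

## 1. Introduction

Throughout, $M\neq 0$ is a von Neumann algebra with a normal semifinite faithful trace $\tau$, and $1<p<\infty$, $1\le q\le\infty$. A prime denotes the conjugate exponent. Constants implicit in $\lesssim$ and $\approx$ depend only on $p$ and $q$. We compare the operator spaces
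$$L_p(M)=[L_\infty(M),L_1(M)]_{1/p},\qquad L_{p,q}(M)=(L_\infty(M),L_1(M))_{1/p,q},$$
defined by Pisier [7] and Xu [10] respectively.

### Previous results

As Banach spaces, $L_{p,p}(M)=L_p(M)$. Xu [10] showed that this identification is a complete isomorphism for $p=2$, and asked about $p\neq2$.

Junge and Xu [5, Theorem 1] gave a negative answer, and to my knowledge theirs is the strongest result on the question. They prove that for $p\ne2$ and $M=L_\infty[0,1]$ the identity is not a complete isomorphism, and they state the same for every infinite-dimensional $M$. Their theorem is qualitative, and its proof concerns the identity map. The proof compares the Schatten–Lorentz norm of $S_{2,p}$ with that of $S_2$. On matrices of rank $n$ these norms differ by a factor of order at most $(\log n)^{|1/2-1/p|}$.

### New results

Let $\nu=\nu(M,\tau)\in\mathbb N\cup\{\infty\}$ be the supremum of all $n$ for which there are $t\in(0,\infty)$ and orthogonal projections $e_1,\dots,e_n\in M$ with $t\le\tau(e_i)\le2t$. Put
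$$\Lambda=1+\log\nu,$$
with the convention $\infty^0=1$. Thus $\nu=n$ for $\ell_\infty^n$ and $M_n$ with their usual traces. For $L_\infty[0,1]$, $\ell_\infty$ and $B(\ell_2)$ with their usual traces, $\nu=\infty$.

Write $d_{cb}(E,F)=\inf\|T\|_{cb}\|T^{-1}\|_{cb}$, the infimum being over all isomorphisms $T:E\to F$. Let $d_p(E)$ be the infimum of $d_{cb}(E,F)$ over all quotients $F$ of subspaces of $L_p(\mathcal N)$, where $\mathcal N$ is an arbitrary von Neumann algebra, possibly of type III.

**Theorem A.** *For every $(M,\tau)$,*
$$d_{cb}\big(L_{p,p}(M),L_p(M)\big)\approx d_p\big(L_{p,p}(M)\big)\approx\Lambda^{|1-2/p|}.$$
*Moreover, if $\nu=\infty$ and $(p,q)\ne(2,2)$, then $L_{p,q}(M)$ is not completely isomorphic to a quotient of a subspace of any noncommutative $L_p$-space.*

The obstruction therefore applies to all linear maps and to a much larger class of targets. Its true size is the square of the quantity detected by the comparison in [5].

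**Theorem B.** *For every $(M,\tau)$,*
$$\|\mathrm{id}:L_{p,q}(M)\to L_p(M)\|_{cb}\approx\Lambda^{(1-\frac1p-\frac1q)_+}\qquad(q\le p),$$
$$\|\mathrm{id}:L_p(M)\to L_{p,q}(M)\|_{cb}\approx\Lambda^{(\frac1p+\frac1q-1)_+}\qquad(q\ge p).$$

So when $\nu=\infty$, the first inclusion is completely bounded exactly for $q\le\min(p,p')$, and the second exactly for $q\ge\max(p,p')$.

**Theorem C.** *Let $M=\ell_\infty^n$ or $M_n$ with the usual trace, and put*
$$\Delta(p,q)=\max\Big\{\Big|\frac1p-\frac1{p'}\Big|,\ \Big|\frac1p-\frac1q\Big|,\ \Big|\frac1{p'}-\frac1q\Big|\Big\}.$$
*Then, for all $p$ and $q$,*
$$d_{cb}\big(L_{p,q}(M),L_p(M)\big)\approx(1+\log n)^{\Delta(p,q)}.$$
*For $p\ge2$ this is also the order of the least cb distortion of an embedding of $L_{p,q}(M)$ into any noncommutative $L_p$-space.*

Theorems A and B immediately give a classification.

**Corollary D.** *For $p\neq2$ the following are equivalent.*

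1. *The identity $L_{p,p}(M)\to L_p(M)$ is a complete isomorphism.*
2. *$L_{p,p}(M)$ is completely isomorphic to a quotient of a subspace of some $L_p(\mathcal N)$.*
3. *$\nu(M,\tau)<\infty$.*

Lemma 2 describes the algebras with $\nu<\infty$. They include infinite-dimensional ones, such as $\ell_\infty$ with $\tau(x)=\sum_{j\ge0}2^{-j}x_j$. Hence the condition "$M$ is finite dimensional" in [5, Theorem 1] must be replaced by $\nu<\infty$. The reduction to $L_\infty[0,1]$ in [5] does not account for the weights that $\tau$ induces on a copy of $\ell_\infty$. The negative answer to Xu's question is unaffected. Remark 4 checks this example independently.

## 2. Preliminaries

We use Pisier's spaces $S_u^m(E)$, $1\le u\le\infty$, where $S_\infty^m(E)=M_m(E)$, and his operator space sums $\ell_u(I;E_k)$. The space $cE$ is $E$ with all matrix norms multiplied by $c$. We usually write $L_v$ for $L_v(M)$, and set
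$$\|x\|_{[u,v]}=\|x\|_{S_u^m(L_v)}.$$
The following facts are standard; see [7, Chapters 1–3] and [8].

**(F1)** For each fixed $u$, $\|T\|_{cb}=\sup_m\|\mathrm{id}\otimes T:S_u^m(E)\to S_u^m(F)\|$. Also
$$\|x\|_{M_m(E)}=\sup\{\|axb\|_{S_1^m(E)}:\|a\|_2,\|b\|_2\le1\}.$$

**(F2)** $\|x\|_{S_u^m(E)}=\inf\{\|a\|_{2u}\|y\|_{M_m(E)}\|b\|_{2u}:x=ayb\}$. The functor $S_u^m$ respects subspaces and quotients.

**(F3)** $S_u^m(\ell_u(I;E_k))=\ell_u(I;S_u^m(E_k))$ and $S_u^m(L_u(\mathcal N))=L_u(M_m\otimes\mathcal N)$.

**(F4)** The spaces $S_u^m(E)$, $\ell_u(I;E_k)$ for finite $I$, and $L_u(M)$ interpolate isometrically by the complex method, simultaneously in $1/u$ and in the coefficient spaces.

**(F5)** Put $E^\dagger=(E^*)^{op}$. Under trace duality, $S_u^m(E)^*=S_{u'}^m(E^\dagger)$, and $L_v(\mathcal N)^\dagger=L_{v'}(\mathcal N)$ for $v<\infty$.

**(F6)** For finite $I$, $\|\mathrm{id}:\ell_u(I;E_k)\to\ell_s(I;E_k)\|_{cb}\le|I|^{(1/s-1/u)_+}$. This follows by interpolation from the cases $u=s$ and $\{u,s\}=\{1,\infty\}$.

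From (F2), (F3) and Hölder's inequality we get
$$\|x^*\|_{[u,\infty]}=\|x\|_{[u,\infty]},\qquad|(\mathrm{tr}\otimes\tau)(xy)|\le\|x\|_{[u,\infty]}\|y\|_{[u',1]}.\tag{2.1}$$

### Real interpolation

For $k\in\mathbb Z$, let $K_k$ be $L_\infty+L_1$ viewed as a quotient of $L_\infty\oplus_q2^kL_1$. Let $J_k$ be $L_\infty\cap L_1$ viewed as the diagonal of $L_\infty\oplus_\infty2^kL_1$. Xu's space $L_{p,q}$ is the space of constant sequences in $\ell_q(\mathbb Z;2^{-k/p}K_k)$.

The $S_u^m$-norm of an element of a two-term sum lies between the maximum and the sum of the norms of its components. Consequently,
$$\|x\|_{S_u^m(J_k)}\ \ge\ \max\{\|x\|_{[u,\infty]},2^k\|x\|_{[u,1]}\}\ \ge\ \tfrac12\|x\|_{S_u^m(J_k)}.$$
Likewise, $\|x\|_{S_u^m(K_k)}$ is within a factor $2$ of the $K$-functional of $(S_u^m(L_\infty),S_u^m(L_1))$ at $2^k$. Looking at a single coordinate gives, for all $u$ and $t>0$,
$$\inf_{x=x_0+x_1}\big(\|x_0\|_{[u,\infty]}+t\|x_1\|_{[u,1]}\big)\lesssim t^{1/p}\|x\|_{S_u^m(L_{p,q})}.\tag{2.2}$$

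By (F3),
$$S_q^m(L_{p,q})=\big(S_q^m(L_\infty),S_q^m(L_1)\big)_{1/p,q},\tag{2.3}$$
with constants independent of $m$ and $M$. By (F1), this formula determines the operator space structure up to equivalence.

The equivalence theorem [1, Theorem 3.3.1] now gives
$$\|x\|_{S_q^m(L_{p,q})}\approx\inf\Big\{\big\|\big(2^{-k/p}\|x_k\|_{S_q^m(J_k)}\big)_k\big\|_{\ell_q}:x=\sum_{k\in\mathbb Z}x_k\Big\},\tag{2.4}$$
where the series converges entrywise in $L_\infty+L_1$. In particular, by (F1) and (F3), the summation map satisfies
$$\|\Sigma:\ell_q(I;2^{-k/p}J_k)\to L_{p,q}\|_{cb}\lesssim1\qquad(I\subset\mathbb Z\text{ finite}).\tag{2.5}$$

We also need the duality
$$L_{p,q}(M)^\dagger=L_{p',q'}(M)\qquad(q<\infty\text{ or }\dim M<\infty),\tag{2.6}$$
which holds completely isomorphically with uniform constants. To see it, choose distinct $p_0,p_1\in(1,\infty)$ with $2/p=1/p_0+1/p_1$. By (2.3), (F4) and reiteration [1, Theorem 4.7.2],
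$$S_q^m(L_{p,q})=(S_q^m(L_{p_0}),S_q^m(L_{p_1}))_{1/2,q}.$$
For $q<\infty$, the duality theorem [1, Theorem 3.7.1] and (F5) identify the dual with $S_{q'}^m(L_{p',q'})$. The remaining finite-dimensional case follows by reflexivity.

A map of cb norm at most $C$ on both $L_\infty$ and $L_1$ has cb norm at most $C$ on $L_p$ and on $L_{p,q}$. Multiplying $\tau$ by $c$ multiplies the matrix norms of $L_p$ and $L_{p,q}$ by $c^{1/p}$, in the second case up to a factor $2$. We may therefore rescale traces freely.

### Rosenthal's inequality

We use the following special case of the noncommutative Burkholder inequality [3, Theorem 5.1]; see also [4]. Let $2\le p<\infty$, and let $g_l$ be independent mean-zero $L_p(\mathcal N)$-valued random variables on a finite probability space. Then
$$\Big(\mathbb E\Big\|\sum_l g_l\Big\|_p^p\Big)^{1/p}\approx\Big(\sum_l\mathbb E\|g_l\|_p^p\Big)^{1/p}+\Big\|\sum_l\mathbb E\,g_l^*g_l\Big\|_{p/2}^{1/2}+\Big\|\sum_l\mathbb E\,g_lg_l^*\Big\|_{p/2}^{1/2}.\tag{2.7}$$
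Here $\mathcal N$ may be arbitrary, since finitely many elements of $L_p(\mathcal N)$ lie in a $\sigma$-finite corner. In particular, for $p\geq2$ the space $L_p(\mathcal N)$ has type $2$ with a constant depending only on $p$.

## 3. Upper bounds

Put
$$\gamma=\gamma(p,q)=\max\Big\{0,\ \frac1p-\frac1q,\ \frac1{p'}-\frac1q\Big\}.$$
The first lemma is an inequality of Hausdorff–Young type, in the spirit of Peetre [6]. Its case $p=q=2$ corresponds to Xu's result.

**Lemma 1.** *Let $I\subset\mathbb Z$ be finite. For $k\in I$, let $x_k\in M_m\otimes(L_\infty\cap L_1)$ and $a_k=2^{-k/p}\|x_k\|_{S_q^m(J_k)}$. Then*
$$\Big\|\sum_{k\in I}x_k\Big\|_{[q,p]}\le3|I|^\gamma\|a\|_{\ell_q}.$$

*Proof.* For $1\le v\le\infty$ put $s(v)=\min(v,v')$, and consider the summation map
$$\Sigma_v:\ell_{s(v)}(I;2^{-k/v}J_k)\to L_v.$$
For $v=1$ and $v=\infty$ we have $s(v)=1$, and each inclusion $2^{-k/v}J_k\to L_v$ is completely contractive. So $\|\Sigma_v\|_{cb}\le1$.

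For $v=2$ put $b_k=2^{-k/2}\|x_k\|_{S_2^m(J_k)}$. If $j\le k$, then (2.1) gives
$$|(\mathrm{tr}\otimes\tau)(x_j^*x_k)|\le\|x_j\|_{[2,\infty]}\|x_k\|_{[2,1]}\le2^{(j-k)/2}b_jb_k.$$
Hence
$$\Big\|\sum_k x_k\Big\|_{[2,2]}^2\le\sum_{j,k}2^{-|j-k|/2}b_jb_k\le6\sum_kb_k^2,$$
so $\|\Sigma_2\|_{cb}\le3$ by (F1) and (F3).

As a function of $1/v$, the quantity $1/s(v)$ is affine on $[0,\frac12]$ and on $[\frac12,1]$. Complex interpolation therefore gives $\|\Sigma_p\|_{cb}\le3$. Note that only the weights and the outer exponent are interpolated; the spaces $J_k$ stay fixed. Finally $\gamma=(1/s(p)-1/q)_+$, so (F6), (F1) and (F3) finish the proof. ∎

**Lemma 2.** *If $\nu<\infty$, then $M$ is atomic, that is, $M=\prod_\alpha B(H_\alpha)$ and $\tau=\sum_\alpha w_\alpha\mathrm{Tr}_\alpha$. For any atomic $M$, put*
$$d=\sup_{j\in\mathbb Z}\ \sum_{\alpha:\ 2^{-j}\le w_\alpha<2^{1-j}}\dim H_\alpha.$$
*Then $d\le\nu\le8d$.*

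*Proof.* If $M$ is not atomic, some nonzero projection of finite trace has no minimal subprojection. It splits into any number of projections of equal trace, so $\nu=\infty$.

In the atomic case, $d\le\nu$ is clear. Every projection of trace at most $2t$ lies under the sum of the units of those blocks with $w_\alpha\le2t$. This sum has trace at most $\sum_{2^{-j}\le2t}d\,2^{1-j}\le8dt$. Thus $\nu\le8d$. ∎

**Proposition 3.** *Suppose that $q\le p$, or that $M$ is $\ell_\infty^n$ or $M_n$ with the usual trace. Then*
$$\|\mathrm{id}:L_{p,q}\to L_p\|_{cb}\lesssim\Lambda^\gamma.$$

*Proof.* Let $(x_k)_{k\in\mathbb Z}$ be finitely supported, let $a_k$ be as in Lemma 1, and put $x=\sum_k x_k$. It suffices to prove
$$\|x\|_{[q,p]}\lesssim\Lambda^\gamma\|a\|_{\ell_q}.\tag{3.1}$$
Indeed, we may assume $\Lambda^\gamma<\infty$. The series in (2.4) then converge in $S_q^m(L_p)$, by (3.1) if $q<\infty$ and by finite dimensionality otherwise. The proposition follows from (2.4) and (F1).

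If $\gamma=0$, then (3.1) is Lemma 1. So assume $\nu<\infty$.

*Step 1: decomposition by scales.* Let $z_j$ be the central projection onto the blocks with $2^{-j}\le w_\alpha<2^{1-j}$. By Lemma 2, $\dim z_jM\le\nu^2$, and
$$2^{-j}\|y\|_\infty\le\|y\|_1\le2\nu\,2^{-j}\|y\|_\infty\qquad(y\in z_jM).$$
By Auerbach's lemma, the cb norm of a map is at most its rank times its norm. Let $R$ be the least integer with $2^R\ge2\nu^3$, so that $R\approx\Lambda$. Then
$$2^{-j-R}\|y\|_{[q,\infty]}\le\|y\|_{[q,1]}\le2^{R-j}\|y\|_{[q,\infty]}\qquad(y\in M_m\otimes z_jM).\tag{3.2}$$

By (F4), $\|y\|_{[q,p]}\le\|y\|_{[q,\infty]}^{1/p'}\|y\|_{[q,1]}^{1/p}$. We also have
$$\|z_jx_k\|_{[q,\infty]}\le2^{k/p}a_k,\qquad\|z_jx_k\|_{[q,1]}\le2^{-k/p'}a_k.$$
Combining these with (3.2) gives
$$\|z_jx_k\|_{[q,p]}\le\min\big\{2^{(R+k-j)/p},\,2^{(R+j-k)/p'}\big\}\,a_k.$$
With $\delta=\min(1/p,1/p')$, it follows that
$$\|z_jx_k\|_{[q,p]}\le2^{-\delta(|j-k|-R)}a_k\qquad(|j-k|>R).\tag{3.3}$$

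*Step 2: summation over central pieces.* Let $I_l=[lR,(l+1)R)\cap\mathbb Z$, and put
$$\tilde I_l=I_{l-1}\cup I_l\cup I_{l+1},\qquad P_l=\sum_{j\in I_l}z_j.$$
If $(c_i)$ is either of the families $(z_j)$ and $(P_l)$, then
$$\|y\|_{[q,p]}\le\big\|\big(\|c_iy\|_{[q,p]}\big)_i\big\|_{\ell_q}.\tag{3.4}$$
For $q\le p$ this follows from (F6), because $L_p(M)=\ell_p(L_p(c_iM))$ completely isometrically. For $\ell_\infty^n$ and $M_n$ it is trivial, because only one $c_i$ is nonzero.

*Step 3: near and far scales.* Write $x=x'+x''$, where $x'=\sum_lP_l\sum_{k\in\tilde I_l}x_k$. By Lemma 1,
$$\|P_lx'\|_{[q,p]}\le3(3R)^\gamma\|a1_{\tilde I_l}\|_{\ell_q}.$$
Each $k$ belongs to three of the sets $\tilde I_l$. So (3.4) gives $\|x'\|_{[q,p]}\lesssim R^\gamma\|a\|_{\ell_q}$.

For $j\in I_l$ we have $z_jx''=\sum_{k\notin\tilde I_l}z_jx_k$, and every $k$ in this sum satisfies $|j-k|>R$. By (3.3), (3.4) and Young's convolution inequality,
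$$\|x''\|_{[q,p]}\le\Big(\sum_{|h|>R}2^{-\delta(|h|-R)}\Big)\|a\|_{\ell_q}\lesssim\|a\|_{\ell_q}.$$
This proves (3.1). ∎

**Remark 4.** Here is a direct check for $M=\ell_\infty$ with $\tau(x)=\sum_{j\ge0}2^{-j}x_j$. With $A=S_p^m$ there are contractive inclusions
$$\ell_1(A)\subset S_p^m(L_\infty)\subset\ell_\infty(A),\qquad\ell_1(2^{-j}A)\subset S_p^m(L_1)\subset\ell_\infty(2^{-j}A).$$
By [1, Theorem 5.6.1], $(\ell_r(A),\ell_r(2^{-j}A))_{1/p,p}=\ell_p(2^{-j/p}A)$ for both $r=1$ and $r=\infty$. The last space is $S_p^m(L_p)$. By (2.3), $L_{p,p}(M)=L_p(M)$ completely isomorphically.

## 4. The test matrices

Fix $N\ge1$ and put $n=(4^N-1)/3$. Let $G=\mathbb Z/n\mathbb Z$ carry the uniform probability measure. In this section $M=L_\infty(G)$, and matrices are indexed by $G\times G$.

For $\lambda,\mu\in\mathbb R^G$ define
$$\xi_\lambda(\omega)=\big(\lambda(a)e^{2\pi ia\omega/n}\big)_{a\in G},\qquad B(\lambda,\mu)(\omega)=\xi_\lambda(\omega)\xi_\mu(\omega)^*.$$
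Thus $B$ is a real-bilinear map into $M_n\otimes L_\infty(G)$. Norms and inner products of the coefficient vectors $\lambda,\mu$ refer to counting measure. We have
$$\|B(\lambda,\mu)\|_{[v,v]}=\|\lambda\|_2\|\mu\|_2\qquad(1\le v\le\infty),\tag{4.1}$$
$$\|B(\lambda,\mu)\|_{[\infty,1]}\le\|\lambda\|_\infty\|\mu\|_\infty,\tag{4.2}$$
$$(\mathrm{tr}\otimes\tau)\big(B(\lambda,\mu)B(\rho,\sigma)\big)=\langle\lambda,\sigma\rangle\langle\mu,\rho\rangle.\tag{4.3}$$

Formulas (4.1) and (4.3) are pointwise computations with rank-one matrices. For (4.2), orthogonality of the characters gives $\int_G\xi_\lambda\xi_\lambda^*=\mathrm{diag}(\lambda^2)$. Hence, for $b,c\in M_n$, the Cauchy–Schwarz inequality yields
$$\|bB(\lambda,\mu)c\|_{[1,1]}=\int_G\|b\xi_\lambda\|_2\|c^*\xi_\mu\|_2\le\|b\|_2\|c\|_2\|\lambda\|_\infty\|\mu\|_\infty.$$
Now apply (F1).

Call $\lambda$ a *staircase* if
$$\lambda=\sum_{j=0}^{N-1}2^{-j}1_{A_j}$$
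for some partition $(A_j)$ of $G$ with $|A_j|=4^j$. A staircase satisfies $\|\lambda\|_2^2=N$, and its translates are again staircases.

The next lemma is the main estimate. Its point is that all blocks on one antidiagonal of $B(\lambda,\mu)$ have the same interpolation scale, so they count as a single term in the $J$-method. A related grouping of matrix entries underlies the failure of real interpolation for non-tracial states discussed in [9].

**Lemma 5.** *If $\lambda$ and $\mu$ are staircases, then*
$$\|B(\lambda,\mu)\|_{S_p^n(L_{p,q})}\lesssim N^{1/p+1/q}.$$

*Proof.* Let $(A_j)$ and $(A_l')$ be the two partitions. Put
$$y_{jl}=2^{-(j+l)/p'}B(1_{A_j},1_{A_l'}),\qquad x_k=\sum_{j+l=k}y_{jl},\qquad I=\{0,\dots,2N-2\}.$$
If $j+l=k$, then (4.1) and (4.2) give
$$\|y_{jl}\|_{[\infty,\infty]}=2^{k/p},\qquad2^k\|y_{jl}\|_{[\infty,1]}\le2^{k/p}.$$
Thus $\|y_{jl}\|_{M_n(J_k)}\le2^{k/p}$.

For fixed $k$, the blocks $y_{jl}$ with $j+l=k$ occupy pairwise disjoint sets of rows and pairwise disjoint sets of columns. Ruan's axioms give $\|x_k\|_{M_n(J_k)}\le2^{k/p}$. So $(x_k)$ has norm at most $1$ in $M_n(\ell_\infty(I;2^{-k/p}J_k))$. By (F6) and (2.5), the sum $y=\sum_kx_k$ satisfies
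$$\|y\|_{M_n(L_{p,q})}\lesssim N^{1/q}.$$

Finally, $B(\lambda,\mu)=byc$, where
$$b=\mathrm{diag}\Big(\sum_j2^{-j/p}1_{A_j}\Big),\qquad c=\mathrm{diag}\Big(\sum_l2^{-l/p}1_{A_l'}\Big).$$
Since $\|b\|_{2p}=\|c\|_{2p}=N^{1/(2p)}$, the lemma follows from (F2). ∎

**Lemma 6.** *For all $\lambda,\mu\in\mathbb R^G$,*
$$\|B(\lambda,\mu)\|_{S_p^n(L_{p,q})}\gtrsim n^{-1}\|\lambda\|_1\|\mu\|_1.$$

*Proof.* Choose sign vectors $\sigma,\rho$ with $\langle\lambda,\sigma\rangle=\|\lambda\|_1$ and $\langle\mu,\rho\rangle=\|\mu\|_1$. Let $z=B(\rho,\sigma)$. By (4.1), (4.2) and (F2) with identity factors,
$$\|z\|_{[p',1]}\le n^{1/p'},\qquad\|z\|_{[p',\infty]}\le n^{1+1/p'}.$$
For any decomposition $B(\lambda,\mu)=x_0+x_1$, formulas (4.3) and (2.1) give
$$\|\lambda\|_1\|\mu\|_1\le n^{1/p'}\big(\|x_0\|_{[p,\infty]}+n\|x_1\|_{[p,1]}\big).$$
Apply (2.2) with $t=n$. ∎

We also record a classical scalar example. For a partition $(A_j)$ as above, let $u_j=1_{A_j}/\|1_{A_j}\|_{L_p(G)}$. For all choices of signs,
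$$\|u_j\|_{L_{p,q}}\approx1,\qquad\Big\|\sum_j\pm u_j\Big\|_{L_p}=N^{1/p},\qquad\Big\|\sum_j\pm u_j\Big\|_{L_{p,q}}\approx N^{1/q}.\tag{4.4}$$
This follows from the usual formula for the Lorentz norm, because the $i$-th largest value of $\sum_ju_j$ is comparable to $(i/n)^{-1/p}$ for $1\le i\le n$.

**Proposition 7.**

(a) *$\|\mathrm{id}:L_{p,q}(G)\to L_p(G)\|_{cb}\gtrsim N^{\gamma(p,q)}$.*

(b) *If $p\ge2$, then $d_p(L_{p,q}(G))\gtrsim\max\{N^{1-1/p-1/q},N^{1/q-1/2}\}$.*

(c) *If $p\le2$, then $d_p(L_{p,q}(G))\gtrsim\max\{N^{1/p+1/q-1},N^{1/2-1/q}\}$.*

*Proof.* (a) Formula (4.4) gives the lower bounds $1$ and $N^{1/p-1/q}$. For a staircase $\lambda$, (4.1) gives $\|B(\lambda,\lambda)\|_{[p,p]}=N$. Lemma 5 then gives the lower bound $N^{1/p'-1/q}$.

(b) Let $T:L_{p,q}(G)\to F$ be an isomorphism onto a quotient of a subspace of $L_p(\mathcal N)$, and put $D=\|T\|_{cb}\|T^{-1}\|_{cb}$. The Banach space $S_p^n(F)$ is a quotient of a subspace of $L_p(M_n\otimes\mathcal N)$. So it has type $2$ with a constant depending only on $p$, and so does $F$. By (4.4), $D\gtrsim N^{1/q-1/2}$.

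For the other bound, let $(\varepsilon_s)$ and $(\varepsilon_t')$ be independent Rademacher families. Apply the type $2$ inequality twice in $S_p^n(F)$, and only then transfer the result through $T$. This costs a single factor $D$. For all $x_{st}\in X=S_p^n(L_{p,q}(G))$ we obtain
$$\mathbb E\Big\|\sum_{s,t}\varepsilon_s\varepsilon_t'x_{st}\Big\|_X\lesssim D\Big(\sum_{s,t}\|x_{st}\|_X^2\Big)^{1/2}.\tag{4.5}$$

Fix a staircase $\lambda$. For $s,t\in G$ let $\lambda_s=\lambda(\cdot-s)$ and $x_{st}=B(\lambda_s,\lambda_t)$. By Lemma 5, the right side of (4.5) is $\lesssim DnN^{1/p+1/q}$.

The sum on the left is $B(\mu,\mu')$, where $\mu=\sum_s\varepsilon_s\lambda_s$ and $\mu'=\sum_t\varepsilon_t'\lambda_t$. Khintchine's inequality gives
$$\mathbb E\|\mu\|_1=\sum_{a\in G}\mathbb E\Big|\sum_s\varepsilon_s\lambda(a-s)\Big|\gtrsim n\sqrt N.$$
By Lemma 6 and independence, the left side of (4.5) is $\gtrsim n^{-1}(n\sqrt N)^2=nN$. Hence $D\gtrsim N^{1-1/p-1/q}$.

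(c) The dual of a quotient of a subspace is a quotient of a subspace of the dual. So (F5) and (2.6) give $d_p(L_{p,q}(G))\approx d_{p'}(L_{p',q'}(G))$. Apply (b) to $(p',q')$. ∎

## 5. Proofs of Theorems A and B

We first transfer Proposition 7 to a general $(M,\tau)$. Suppose $n=(4^N-1)/3\le\nu$. After rescaling $\tau$, there are orthogonal projections $(e_\omega)_{\omega\in G}$ in $M$ with $w(\omega):=n\tau(e_\omega)\in[1,2]$. Define
$$\iota f=\sum_\omega f(\omega)e_\omega,\qquad(Qx)(\omega)=\frac{\tau(xe_\omega)}{\tau(e_\omega)}.$$
Then $Q\iota=\mathrm{id}$, and both maps are completely contractive between the $L_\infty$-spaces. As maps between the $L_1$-spaces, their adjoints are $x\mapsto w\,Qx$ and $f\mapsto\iota(f/w)$ respectively, which have cb norm at most $2$.

Therefore $\iota$ and $Q$ have cb norm at most $2$ on both $L_p$ and $L_{p,q}$. In particular, $\iota$ embeds $L_{p,q}(G)$ into $L_{p,q}(M)$ with cb distortion at most $4$. Since $d_p$ does not increase on passing to a subspace, all three estimates of Proposition 7 hold with $M$ in place of $G$.

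If $\nu<\infty$, the largest admissible $N$ satisfies $N\approx\Lambda$. If $\nu=\infty$, every $N$ is admissible. So the three estimates hold for $M$ with $\Lambda$ in place of $N$.

*Proof of Theorem B.* Under either hypothesis of Proposition 3, we have now shown
$$\|\mathrm{id}:L_{p,q}(M)\to L_p(M)\|_{cb}\approx\Lambda^{\gamma(p,q)}.\tag{5.1}$$
Apply this to $(p',q')$ and take adjoints using (2.6). If $q\ge p$, or if $M$ is $\ell_\infty^n$ or $M_n$ with the usual trace, we get
$$\|\mathrm{id}:L_p(M)\to L_{p,q}(M)\|_{cb}\approx\Lambda^{\gamma(p',q')}.\tag{5.2}$$
For $q\le p$ we have $\gamma(p,q)=(1-\frac1p-\frac1q)_+$. For $q\ge p$ we have $\gamma(p',q')=(\frac1p+\frac1q-1)_+$. ∎

*Proof of Theorem A.* Theorem B with $q=p$ gives
$$d_p(L_{p,p}(M))\le d_{cb}(L_{p,p}(M),L_p(M))\lesssim\Lambda^{|1-2/p|}.$$
The transferred estimates (b) and (c) give the matching lower bound.

Now let $\nu=\infty$. The two exponents in (b), or in (c), add up to $|1/2-1/p|$. For $p\ne2$ at least one of them is therefore positive. For $p=2$ they are $\pm(1/2-1/q)$, and one is positive unless $q=2$. Thus $d_p(L_{p,q}(M))=\infty$ whenever $(p,q)\neq(2,2)$. ∎

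## 6. Proof of Theorem C

Let $\beta_+=\max(1/p,1/p')$ and $\beta_-=\min(1/p,1/p')$. Then
$$\gamma(p,q)+\gamma(p',q')=(\beta_+-1/q)_++(1/q-\beta_-)_+=\Delta(p,q).$$
By (5.1) and (5.2), the identity between $L_{p,q}(M)$ and $L_p(M)$ satisfies
$$\|\mathrm{id}\|_{cb}\|\mathrm{id}^{-1}\|_{cb}\approx(1+\log n)^{\Delta(p,q)}.\tag{6.1}$$
This gives the upper bounds.

For the lower bounds, write $\ell_{p,q}^n=L_{p,q}(\ell_\infty^n)$, with unit vector basis $(\delta_i)$. This space embeds completely isometrically in $L_{p,q}(M_n)$ as the diagonal. Also $\Delta(p,q)=\Delta(p',q')$. By (2.6), it therefore suffices to prove the following proposition. Its use of Rosenthal's inequality is modelled on the study of symmetric sequences in [2] and [4].

**Proposition 8.** *Let $p\ge2$, let $T:\ell_{p,q}^n\to L_p(\mathcal N)$ be linear and injective, and put $D=\|T\|_{cb}\|T^{-1}\|_{cb}$. Then $D\gtrsim(1+\log n)^{\Delta(p,q)}$.*

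*Proof.* Normalize $T$ so that, for all $m$ and $x$,
$$\|x\|_{S_p^m(\ell_{p,q}^n)}\le\|(\mathrm{id}\otimes T)x\|_p\le D\|x\|_{S_p^m(\ell_{p,q}^n)}.\tag{6.2}$$
By interpolation, permutations and sign changes of the coordinates are complete isometries of $\ell_{p,q}^n$. Similarly, any $k$ basis vectors span a completely isometric copy of $\ell_{p,q}^k$.

Let $U$ be the cyclic shift. Replace $T$ by the map
$$x\mapsto n^{-1/p}(TU^sx)_{s=1}^n\in L_p(\mathcal N\oplus\dots\oplus\mathcal N).$$
This preserves (6.2). All the vectors $f_i=T\delta_i$ now have the same norm $\alpha$, and $\alpha\gtrsim1$.

Put $k=\lfloor n^{1/3}\rfloor$, so that $1+\log k\approx1+\log n$. If $p>2$ and $D>k^{1/2-1/p}$, we are done. So for $p>2$ we assume
$$D\le k^{1/2-1/p}.\tag{6.3}$$

Choose disjoint sets $V_1,\dots,V_k\subset\{1,\dots,n\}$ of cardinality $h=k^2$. Let $i_l$ be uniformly distributed on $V_l$ and let $\varepsilon_l$ be a random sign, all independent. Given $a_1,\dots,a_k\in M_m$, put
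$$a=\sum_la_l\otimes\delta_l,\qquad g_l=\varepsilon_la_l\otimes f_{i_l},\qquad W=\Big(\mathbb E\Big\|\sum_lg_l\Big\|_p^p\Big)^{1/p}.$$
Applying (6.2) to each outcome gives
$$\|a\|_{S_p^m(\ell_{p,q}^k)}\le W\le D\|a\|_{S_p^m(\ell_{p,q}^k)}.\tag{6.4}$$

We claim that
$$W\approx\alpha\Big(\sum_l\|a_l\|_p^p\Big)^{1/p}=\alpha\|a\|_{S_p^m(\ell_p^k)}.\tag{6.5}$$
For $p=2$ this is orthogonality. For $p>2$, the right side is exactly the first term in (2.7), so it remains to bound the two square functions. With fresh Rademacher variables $r_i$,
$$\Big\|\sum_{i\in V_l}f_i^*f_i\Big\|_{p/2}\le\mathbb E\Big\|\sum_{i\in V_l}r_if_i\Big\|_p^2\lesssim D^2h^{2/p}.$$
The triangle inequality, Hölder's inequality and $h=k^2$ now give
$$\Big\|\sum_l\mathbb E\,g_l^*g_l\Big\|_{p/2}\lesssim D^2h^{2/p-1}\sum_l\|a_l\|_p^2\le D^2k^{2/p-1}\|a\|_{S_p^m(\ell_p^k)}^2.$$
By (6.3), $D^2k^{2/p-1}\le1\lesssim\alpha^2$. The row term is estimated in the same way. This proves (6.5).

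By (6.4), (6.5) and (F1),
$$\|\mathrm{id}:\ell_p^k\to\ell_{p,q}^k\|_{cb}\lesssim\alpha,\qquad\|\mathrm{id}:\ell_{p,q}^k\to\ell_p^k\|_{cb}\lesssim D/\alpha.$$
Multiplying these bounds and using (6.1) in dimension $k$ gives $D\gtrsim(1+\log k)^{\Delta(p,q)}$. This proves the proposition, and with it Theorem C. ∎
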